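\documentclass[10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Globally optimal reconstruction of dynamical systems:\\ A convex noise amplification approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uzal, Grinblat and Verdes proposed to select a state space reconstruction by minimizing a normalized estimate of noise amplification. We show that their objective degenerates when it is minimized over all linear filters of a delay window, and we construct one that does not. The new cost function contains the exact worst-case noise gain of the best predictor and bounds the error of analog forecasts. Its global minimum over all linear filters, which include uniform and non-uniform delays, PCA and Legendre coordinates, is given by a convex program. The solution is consistent along almost every trajectory of an ergodic system, and can be compressed with arbitrarily small loss to a number of coordinates that we bound explicitly. We also prove an embedding theorem for noise amplification. On a $d$-dimensional manifold, its $q$th moment is finite for almost every observable when the number of delays exceeds $\min(d+q,2d)$, and this threshold is sharp. In particular, $d+3$ delays suffice in the mean square, in place of the $2d+1$ of Takens' theorem.
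\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A generic scalar observable of a $d$-dimensional system determines the state through $2d+1$ delayed values \cite{Takens,SYC}. This fact does not say which delays, or which combinations of them, should be used. Casdagli {\it et al.}\ \cite{Casdagli} proposed to judge a reconstruction by how much it amplifies observational noise in a forecast. Uzal, Grinblat and Verdes \cite{UGV} turned this idea into a statistic $L_k$. It is computed from $k$ nearest neighbors, penalizes both redundant and irrelevant coordinates, and applies to reconstructions of any type.

Later work has mainly improved the search. The PECUZAL algorithm \cite{PECUZAL} adds delays greedily while a version of $L_k$ decreases. Ref.~\cite{MCDTS} replaces the greedy step by a randomized tree search, and other criteria are reviewed in \cite{Tan}. These methods choose among sets of delays and are supported by numerical evidence. To our knowledge none of them is guaranteed to reach a global optimum, or to converge as the record grows.

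Rigorous results have come from the probabilistic theory of embeddings \cite{SSOY,BGS,BGSpred}. \'Spiewak \cite{Spiewak1} proved that with more than $d$ delays the inverse of the delay map typically has a finite Lipschitz constant at almost every point. He also established the convergence of the false nearest neighbors (FNN) algorithm \cite{Spiewak2}. A constant that is finite almost everywhere can have an infinite mean square, so these results do not control the average effect of noise.

\subsection{Overview of this work}

We define a cost function $J_q$, $2\le q\le\infty$, as the product of the $L^q$ norms of a local noise amplification and a local stretch. Like $L_k$, it is scale invariant and can be evaluated from a time series for any reconstruction. We prove the following.

i) The local amplification is exactly the smallest worst-case gain that a predictor can achieve, over perturbations of all sizes. One predictor attains it at all states at once (Theorem~\ref{th:gain}).

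ii) The sample cost is minimized over \emph{all} linear filters of a window by a convex program (Theorem~\ref{th:convex}). The minimum converges to the true optimum with no mixing assumption (Theorem~\ref{th:cons}). The optimal filter can be compressed to few coordinates at the price of a factor $1+\eta$ (Theorem~\ref{th:compress}). In contrast, the infimum of $L_k$ over the same class is already approached with one coordinate, whatever the dimension of the system (Proposition~\ref{pr:deg}).

iii) For almost every observable, $n$ delays give a finite cost if $n>\min(d+q,2d)$. The threshold is exact for every invariant measure with a density bounded below. On suitable manifolds and for $q\le d/2$, no smooth reconstruction of any kind does better (Theorem~\ref{th:takens}). The result joins the almost sure theory ($q\to0$) to Takens' theorem ($q=d$).

Section~\ref{sec:problem} fixes the notation and examines $L_k$. Section~\ref{sec:cost} constructs $J_q$, and Section~\ref{sec:related} relates it to earlier methods. Section~\ref{sec:app} applies it to filters and to delay coordinates, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices. All results are analytical.

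\section{The reconstruction problem}\label{sec:problem}

\subsection{Setting and notation}

Let $M$ be a smooth compact $d$-dimensional manifold without boundary, placed in a Euclidean space. The state evolves by a $C^2$ diffeomorphism $f$ and is observed through a $C^2$ function $h$. Let $\mu$ be a non-atomic ergodic invariant probability measure. Its support $\Omega$, the attractor, may be fractal. We write $s_i=f^i(s_0)$, and $\|\cdot\|_q$ for the norm of $L^q(\mu)$. The \emph{window} and the \emph{future} of a state are
\[
\bar x(s)=\big(h(f^{-i}s)\big)_{i=0}^{m-1},\qquad
g(s)=p^{-1/2}\big(h(f^{i}s)\big)_{i=1}^{p}.
\]
For two states we write $\Delta g=g(s')-g(s)$, and likewise for other maps. The letters $c,C$ denote positive constants that may change from line to line. We assume:

\smallskip
(H1) $\bar x$ and $g$ embed $M$, and $\bar x(\Omega)$ lies in no affine hyperplane.
\smallskip

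The first condition is generic for $m,p>2d$ \cite{Takens}. It gives a constant $\Lambda$ with $\Lambda^{-1}|\Delta g|\le|\Delta\bar x|\le\Lambda|\Delta g|$. The second excludes an exact linear recurrence inside the window.

\subsection{Reconstruction strategies}

A reconstruction is a map $y=\Psi(\bar x)\in\R^n$ with $\Psi$ of class $C^2$. We call $\Psi$ a \emph{filter} if it is linear. As noted in \cite{UGV}, uniform and non-uniform delays, derivatives, PCA and Legendre coordinates are all filters. That paper compares these families case by case and finds that none is always best. We shall optimize over the whole class of filters, with $n$ unrestricted.

\subsection{Can $L_k$ identify the optimal filter?}

Take $N>k$ sampled windows. Let $U_i$ consist of $i$ and the indices of the $k$ nearest neighbors of $y_i$. Let $\epsilon_i^2$ be the mean squared distance between the reconstructed points of $U_i$, and let $V(U)$ be the variance of the futures $g_j$, $j\in U$. Up to a constant depending only on $N$, the statistic of \cite{UGV} is
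\begin{equation}\label{eq:Lk}
L_k=\tfrac12\log_{10}\sum_i w_iV(U_i),\qquad w_i=\epsilon_i^{-2}\Big/\sum_j\epsilon_j^{-2}.
\end{equation}
The weights can concentrate on a single cluster, with the following consequence.

\begin{proposition}\label{pr:deg}
Let $m>k$. For Lebesgue-almost every record and every $n\ge1$,
\[
\inf_{\Psi\in\R^{n\times m}}L_k=\tfrac12\log_{10}\min_{|U|=k+1}V(U).
\]
\end{proposition}

\begin{proof}
The inequality $\ge$ is immediate from (\ref{eq:Lk}). For $U=\{u_0,\dots,u_k\}$ let $E_U$ be the span of the vectors $\bar x_{u_l}-\bar x_{u_0}$. We claim that, for almost every record, $\bar x_i-\bar x_j\notin E_U$ whenever $i\ne j$ and $\{i,j\}\not\subset U$.

The Gram determinant of these $k+1$ differences is a polynomial in the record, so it suffices to make it nonzero once. Take the record $x_t=\sum_{r=0}^kz_r^t$. Then $\bar x_t=\sum_rz_r^t\,(1,z_r^{-1},\dots,z_r^{1-m})$, and these $k+1$ Vandermonde vectors are independent for distinct nonzero $z_r$. The $k+1$ functions $z^{u_l}-z^{u_0}$ and $z^i-z^j$ are linearly independent. Their matrix of values at generic $z_0,\dots,z_k$ is therefore invertible, which proves the claim.

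Let $U$ minimize $V$. Almost every filter $\Psi_0$ that vanishes on $E_U$ separates all pairs not contained in $U$. Let $\Psi\to\Psi_0$ through filters that separate all pairs. For $i\in U$ we eventually have $U_i=U$, and $\epsilon_i\to0$. The other $\epsilon_i$ stay away from zero. Hence the sum in (\ref{eq:Lk}) tends to $V(U)$.
\end{proof}

The optimum is thus approached by collapsing $k+1$ points, regardless of what happens to the rest of the attractor. This does not contradict the good performance of $L_k$ on small families. It does show that a search over all filters needs another objective.

\section{Construction of the cost function}\label{sec:cost}

\subsection{Noise amplification}

We compare a state with all other states of the attractor and define
\begin{equation}\label{eq:a}
a(s)=\sup_{s'\in\Omega\setminus\{s\}}\frac{|\Delta g|}{|\Delta y|}\in(0,\infty].
\end{equation}
This function is lower semicontinuous, hence measurable. To interpret it, consider any predictor $P:\R^n\to\R^p$. Its \emph{gain} $\gamma_P(s)$ is the least constant, possibly infinite, such that
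\[
|P(y(s)+\xi)-g(s)|\le\gamma_P(s)\,|\xi|\qquad\text{for all }\xi\in\R^n .
\]

\begin{theorem}\label{th:gain}
If $\gamma_P$ is finite $\mu$-almost everywhere, then $\gamma_P\ge a$ on $\Omega$. There is a predictor with $\gamma_P\le a$ on $\Omega$. Consequently $\min_P\|\gamma_P\|_q=\|a\|_q$.
\end{theorem}

\begin{proof}
A finite gain at $s'$ forces $P(y(s'))=g(s')$. Taking $\xi=\Delta y$ gives $|\Delta g|\le\gamma_P(s)|\Delta y|$ for a dense set of $s'\in\Omega$. By continuity $a(s)\le\gamma_P(s)$.

For the second statement we adapt the classical proof of Kirszbraun's theorem \cite{Kirszbraun}. Fix $z\in\R^n$. We need a point $P(z)$ common to the closed balls of center $g(s)$ and radius $a(s)|z-y(s)|$, over all $s$ with $a(s)<\infty$. By compactness it is enough to treat finitely many states, indexed by $i$. Let $u$ minimize
\[
\varphi(u)=\max_i\big(|u-g_i|^2-a_i^2|z-y_i|^2\big).
\]
Optimality gives $u=\sum_i\lambda_ig_i$, where the probability vector $\lambda$ is supported on indices that attain the maximum. Put $I_t=\{i:a_i^2>t\}$. Since $|g_i-g_j|\le\min(a_i,a_j)|y_i-y_j|$,
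\begin{align*}
\sum_i\lambda_i|u-g_i|^2&=\tfrac12\sum_{i,j}\lambda_i\lambda_j|g_i-g_j|^2
\le\int_0^\infty\tfrac12\sum_{i,j\in I_t}\lambda_i\lambda_j|y_i-y_j|^2\,dt\\
&\le\int_0^\infty\sum_{i\in I_t}\lambda_i|y_i-z|^2\,dt=\sum_i\lambda_ia_i^2|y_i-z|^2 .
\end{align*}
The second inequality holds because its left integrand equals
\[
\Big(\sum_{I_t}\lambda_i\Big)\sum_{I_t}\lambda_i|y_i-z|^2-\Big|\sum_{I_t}\lambda_i(y_i-z)\Big|^2 .
\]
Thus $\varphi(u)\le0$.
\end{proof}

In particular, for noise $\xi$ independent of the state, of any law and any size, the root mean square forecast error can be kept below $\|a\|_2\,(\mathbb E|\xi|^2)^{1/2}$.

\subsection{Normalization}

A coordinate is irrelevant if it separates states whose futures nearly agree. We measure this by the local stretch $b$, and define the cost as
\begin{equation}\label{eq:J}
b(s)=\sup_{s'\in\Omega\setminus\{s\}}\frac{|\Delta y|}{|\Delta g|},\qquad J_q=\|a\|_q\,\|b\|_q .
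\end{equation}
We set $J_q=\infty$ if $y$ is constant on $\Omega$.

The cost has an absolute scale. Since $ab\ge1$, we have $1\le\int ab\,d\mu\le J_q$. If $J_q=1$, then for almost every $s$ the ratio $|\Delta y|/|\Delta g|$ does not depend on $s'$. By symmetry and continuity it is then the same for all pairs. Hence $J_q=1$ exactly when the reconstructed attractor is a similar copy of the set of futures.

The cost also bounds the error due to a finite database. Take any finite library of states in $\Omega$ and a query $y(s)+\xi$. Let $\hat s$ be the library state whose reconstruction is nearest to the query. Let $s_*$ be the best analog in hindsight, with error $e_*(s)=|g(s_*)-g(s)|$. The triangle inequality gives $|y(\hat s)-y(s)|\le|y(s_*)-y(s)|+2|\xi|$, so wherever $a(s)<\infty$,
\begin{equation}\label{eq:forecast}
|g(\hat s)-g(s)|\le a(s)b(s)\,e_*(s)+2a(s)|\xi| .
\end{equation}
For $\xi=0$, the mean ratio of the analog forecast error to the best error in hindsight is therefore at most $J_2$, for every library.

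\subsection{Sensitivity to false neighbors}

Call $\mu$ \emph{full} if it dominates a positive multiple of the volume of $M$. Let $\Sigma$ be the set of states that share their image under $y$ with another state, or at which $Dy$ is not injective. This closed set contains both the false neighbors and the collapsed orbits.

\begin{proposition}\label{pr:sigma}
Let $\mu$ be full and $y$ any $C^2$ map with $\Sigma\neq\emptyset$. Then $a(s)\ge c/\dist(s,\Sigma)$. Consequently, for $q\ge d$, a reconstruction has finite $J_q$ if and only if it is an embedding.
\end{proposition}

\begin{proof}
Since $y$ is Lipschitz, $a\ge c$ everywhere. We may thus assume that $s$ is close to some $\sigma\in\Sigma$. Work in a fixed finite atlas and write $s=\sigma+u$.

If $y(\sigma')=y(\sigma)$ with $\sigma'$ beyond a fixed small distance from $\sigma$, take $s'=\sigma'$. Then $|\Delta y|\le C|u|$ and $|\Delta g|\ge c$. If instead $\sigma'=\sigma+w$ is within that distance, take $s'=s+w$. Then $|\Delta g|\ge c|w|$, while
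\[
|\Delta y|=|y(\sigma+u+w)-y(\sigma+u)-y(\sigma+w)+y(\sigma)|\le C|u||w| .
\]
If $Dy(\sigma)v=0$ with $|v|=1$, then $|Dy(s)v|\le C|u|$, and we let $s'\to s$ along $v$. In each case $a(s)\ge c/|u|$.

The function $|u|^{-q}$ is not locally integrable for $q\ge d$. For an embedding, on the other hand, $a$ and $b$ are bounded.
\end{proof}

\subsection{Estimation and global minimization}

To estimate $J_q$ we replace suprema and integrals by maxima and averages over the sample. For a filter, the cost depends only on the positive semidefinite matrix $A=\Psi^\top\Psi$. Write $\bar x_{ij}=\bar x_i-\bar x_j$ and $g_{ij}=g_i-g_j$, and set
\begin{equation}\label{eq:hat}
\hat a_i^2=\max_{j\ne i}\frac{|g_{ij}|^2}{\bar x_{ij}^\top A\bar x_{ij}+\theta^2\tr A},\qquad
\hat b_i^2=\max_{j\ne i}\frac{\bar x_{ij}^\top A\bar x_{ij}}{|g_{ij}|^2+\theta^2},\qquad
\hat J_q=\|\hat a\|_q\|\hat b\|_q .
\end{equation}
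Norms of sample quantities refer to the uniform measure on the $N$ points. The resolution $\theta\ge0$ is needed only for noisy data. When $\theta=0$ we assume that $\bar x_{ij}$ and $g_{ij}$ are nonzero, as they are for clean data.

\begin{theorem}\label{th:convex}
Suppose that the sampled windows lie in no affine hyperplane. The function $F(A)=\|\hat a\|_q^2+\|\hat b\|_q^2$ is convex on $A\succeq0$ and attains its minimum. If $A$ is a minimizer, then $\Psi=A^{1/2}$ minimizes $\hat J_q$ among all filters of all dimensions, and $\min\hat J_q=\frac12\min F$. For $q=2$ and $q=\infty$ the problem is a semidefinite program with $O(N^2)$ constraints.
\end{theorem}

\begin{proof}
Each $\hat b_i^2$ is a maximum of linear functions of $A$. Each $\hat a_i^2$ is a maximum of reciprocals of nonnegative linear functions. Both are convex. The $L^{q/2}$ norm is convex and monotone on nonnegative vectors, so $F=\|\hat a^2\|_{q/2}+\|\hat b^2\|_{q/2}$ is convex.

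Next, $F(tA)=t^{-1}\|\hat a\|_q^2+t\|\hat b\|_q^2$, whose minimum over $t>0$ is $2\hat J_q(A)$. On the compact set $\{A\succeq0:\tr A=1\}$, the factor $\|\hat a\|_q$ is lower semicontinuous and $\|\hat b\|_q$ is continuous and positive. Hence both minima exist and correspond to each other.

For $q=2$ the problem is to minimize $N^{-1}\sum_i(u_i+v_i)$ subject to $A\succeq0$ and, for all $i\neq j$,
\[
\begin{pmatrix}u_i&|g_{ij}|\\ |g_{ij}|&\bar x_{ij}^\top A\bar x_{ij}+\theta^2\tr A\end{pmatrix}\succeq0,\qquad
\bar x_{ij}^\top A\bar x_{ij}\le v_i\,(|g_{ij}|^2+\theta^2).
\]
For $q=\infty$ we require in addition that all $u_i$ be equal and all $v_i$ be equal.
\end{proof}

If $A$ is restricted to diagonal matrices, the same proof gives the globally optimal weighting of non-uniform delays.

\section{Related work}\label{sec:related}

\subsection{Relationship with $L_k$ and false nearest neighbors}

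The product of an amplification and a stretch is the design of \cite{UGV}. What changes here is the definition of each factor, so that neither depends on a neighbor graph that moves with the filter.

The local estimate in \cite{UGV} is $\sigma_k^2(i)=V(U_i)/\epsilon_i^2$. We have $V(U_i)\le(k+1)^{-1}\sum_{j\in U_i}|g_{ij}|^2$ and $\sum_{j\in U_i}|y_i-y_j|^2\le\frac12k(k+1)\epsilon_i^2$. Therefore
\[
\sigma_k^2(i)\le\tfrac k2\,a(s_i)^2 .
\]
The ratio tested by the FNN algorithm \cite{Kennel} is likewise at most $Ca(s_i)$. Through the ergodic theorem, Theorem~\ref{th:takens}(a) then has two consequences for clean data. The average of $\sigma_k^2$ stays bounded as $N\to\infty$ when $n\ge d+3$. Also, the asymptotic fraction of FNN ratios above a tolerance $R$ is $O(R^{-q})$ for every $q<n-d$. Under our stronger hypotheses, this adds a rate to the convergence proved in \cite{Spiewak2}.

\subsection{Relationship with probabilistic and stable embeddings}

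The closest result to Theorem~\ref{th:takens} is that of \'Spiewak \cite{Spiewak1}. In our notation it gives $a<\infty$ almost everywhere when $n\ge d$ and $n$ exceeds the Hausdorff dimension of $\Omega$. It needs only $C^1$ smoothness and that short periodic orbits carry no mass. We assume more, and determine which moments of $a$ are finite.

The idea that the codimension of the self-intersections governs the frequency of large errors is due to Schroer {\it et al.}\ \cite{SSOY}. Upper bounds on the probability of an error above a given size are proved in \cite{BGSpred}. Our use of polynomial perturbations follows \cite{SYC,BGS}. Eftekhari {\it et al.}\ \cite{Eftekhari} bound the worst-case distortion of a delay map under a stable rank condition, which corresponds to the end $q=\infty$ of our scale.

\subsection{Relationship with secant methods}

The cost $J_\infty$ is the bi-Lipschitz distortion between $y$ and $g$. Minimizing Euclidean distortion by semidefinite programming goes back to \cite{LLR}. Secants were used to design projections of attractors in \cite{BK}, in convex programs for dimension reduction in \cite{NuMax,Squeeze}, and in greedy sensor selection with a worst-case amplification tolerance in \cite{Otto}. We take the worst case at each state and then average over states. This preserves convexity, gives the exact interpretation of Theorem~\ref{th:gain}, and tolerates self-intersections that are rare enough. Theorem~\ref{th:compress} is a moment version of the random projection results of \cite{Gordon,IN,BW}. A real-valued precursor of the extension in Theorem~\ref{th:gain} appears in \cite{Gutev}.

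\section{Applications}\label{sec:app}

\subsection{The optimal filter from one time series}

Let $J_q^*$ be the infimum of the true cost over all filters. The choice $A=I$ shows that $J_q^*\le\Lambda^2$. We allow each window and each future to be recorded with an arbitrary error of norm at most $\varepsilon_N$. Let $A_N$ minimize $\hat J_q$ at resolution $\theta_N$, scaled so that $\tr A_N=1$. Such a filter may have defects that the sample has not yet revealed. To remove them we fix $\eta\in(0,1)$ and use
\begin{equation}\label{eq:ridge}
B_N=A_N+\rho_NI,\qquad\rho_N=\eta\,\|\hat b(A_N)\|_q^2\big/\|\hat b(I)\|_q^2 .
\end{equation}

\begin{theorem}\label{th:cons}
Let $2\le q\le\infty$. Suppose that $\varepsilon_N=\theta_N=0$, or that $\theta_N\to0$ and $\varepsilon_N/\theta_N\to0$. For $\mu$-almost every $s_0$, we have $\hat J_q(A_N)\to J_q^*$, and every limit point of $A_N$ has true cost $J_q^*$. The condition numbers of $B_N$ are eventually bounded, and
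\[
\limsup_{N\to\infty}J_q(B_N)\le\sqrt{1+\eta}\;J_q^* .
\]
\end{theorem}

The proof is in Appendix~\ref{ap:cons}. The last bound concerns the whole attractor, so (\ref{eq:forecast}) applies to states outside the sample. No choice of delays, principal components or Legendre coordinates within the window has a cost below $J_q^*$.

\subsection{Low-dimensional filters}

The filter $B_N^{1/2}$ has $m$ outputs. The number actually needed depends on the directions in which the attractor is seen from one of its points. For a $C^2$ embedding $Z$ of $M$ let
\[
S_Z(s)=\{\Delta Z/|\Delta Z|:\ s'\in\Omega\setminus\{s\}\}.
\]
Let $D$ be the Assouad dimension of $\Omega$. This is the infimum of the $\nu'$ such that, for all $r<R$, the part of $\Omega$ in a ball of radius $R$ is covered by $C(R/r)^{\nu'}$ balls of radius $r$. Put
\[
d_*=\max(D,d-1)\le d .
\]

\begin{lemma}\label{le:net}
For every $\nu>d_*$ there is $K\ge1$ such that, for all $s\in\Omega$ and $0<\delta\le1$, the set $S_Z(s)$ contains a $\delta$-net of at most $K\delta^{-\nu}$ points.
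\end{lemma}

\begin{proof}
By Taylor's formula, secants with $|\Delta s|\le\delta$ have directions within $C\delta$ of the unit sphere of the tangent space of $Z(M)$ at $Z(s)$. That sphere is covered by $C\delta^{-(d-1)}$ balls of radius $\delta$.

The remaining $s'$ lie in $O(\ln(2/\delta))$ shells $R<|\Delta s|\le2R$. Choose $D<\nu'<\nu$. Each shell is covered by $C\delta^{-\nu'}$ balls of radius $\delta R$. On each such piece of the shell the direction varies by at most $C\delta$, because $Z$ is bi-Lipschitz. Adding the counts and rescaling $\delta$ proves the lemma.
\end{proof}

Let $K$ be the constant of the lemma for $Z=\bar x$ and $\nu=d+1$.

\begin{theorem}\label{th:compress}
Let $2\le q<\infty$ and $0<\eta<1$. Let $\Psi$ be an invertible filter with condition number $\kappa$, and let $\Gamma$ be an $n\times m$ matrix of independent centered Gaussian entries of variance $1/n$. There is an absolute constant $C_0$ such that, if
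\[
n\ge C_0\,\eta^{-2}H,\qquad H=(d+1)\ln(2\kappa)+\ln K+q,
\]
then $J_q(\Gamma\Psi)\le(1+\eta)J_q(\Psi)$ with probability at least $7/8$.
\end{theorem}

The proof is in Appendix~\ref{ap:compress}. The window length enters only through $\ln K$ and $\ln\kappa$.

The complete procedure is to solve the convex program, form $B_N$, and use $y=\Gamma B_N^{1/2}\bar x$. For all large $N$ its true cost is at most $(1+\eta)^2J_q^*$ with probability at least $7/8$, and the required $n$ stays bounded as $N$ grows.

\subsection{Delay coordinate reconstructions}

We now ask how many plain delays make the cost finite. Fix a lag $\tau$, put $T=f^{-\tau}$, and let $y=(h\circ T^i)_{i=0}^{n-1}$. The answer is the same for every embedding $g$, since any two are bi-Lipschitz equivalent. We impose a generic condition of the kind used by Takens:

\smallskip
(H2) $T$ has finitely many periodic points of period less than $2n$, and at each of them the derivative of the return map has distinct eigenvalues.
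\smallskip

Let $\phi_l$ be the monomials of degree at most $2n$ in the ambient coordinates. As in \cite{SYC}, a property holds for \emph{almost every observable} if, for every $C^2$ function $h$, it holds for $h_\alpha=h+\sum_l\alpha_l\phi_l$ for Lebesgue-almost every $\alpha$.

\begin{theorem}\label{th:takens}
(a) Assume (H2), and let $\mu$ be any probability measure on $M$, with support $\Omega$. If $0<q<n-d_*$, then $\int a^q\,d\mu<\infty$ for almost every observable.

(b) Assume (H2), and let $\mu$ be full and $2\le q\le\infty$. Then $J_q<\infty$ for almost every observable if and only if
\[
n>\min(d+q,\,2d).
\]
Otherwise $J_q=\infty$ on a nonempty open set of observables.

(c) Let $M=\mathbb{RP}^r\times\mathbb T^{d-r}$ with $r$ a power of two, let $\mu$ be full, and let $2\le q<r$. If $n\le d+q$, then $J_q=\infty$ for every $C^2$ map $y:M\to\R^n$.
\end{theorem}

Part (a) is proved in Appendix~\ref{ap:upper}, and parts (b) and (c) in Appendix~\ref{ap:lower}.

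Take $q=2$. By (a) and Theorem~\ref{th:gain}, $d+3$ delays allow a root mean square forecast error proportional to the noise level, at all noise levels. This holds although the reconstruction may intersect itself. If $D<d$, then $d+2$ delays suffice. By (c) with $r=4$, in every dimension $d\ge4$ there is a state space on which neither another observable nor a nonlinear $\Psi$ can reduce $d+3$ to $d+2$.

\section{Conclusions}\label{sec:concl}

We have replaced $L_k$ by a cost function that keeps its generality and has an exact meaning in terms of prediction. Its minimum over all linear reconstructions is found by one convex program and is estimated consistently from one trajectory. The same quantity obeys a sharp embedding theorem, in which each further moment of the noise amplification costs one more delay until Takens' number is reached.

The results have limits. Optimality refers to $J_q$, for a fixed window and horizon, and we have not compared the method numerically with existing ones. Theorem~\ref{th:cons} gives no rate, and its noisy version requires the noise in the training record to tend to zero. The compressed reconstruction consists of linear combinations of delays, not of a subset of them. Finally, Theorem~\ref{th:takens} is shown to be sharp only for full measures. The exact threshold for a given fractal measure is not determined here.

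\appendix

\section{Consistency}\label{ap:cons}

We work with matrices of trace one. The identity is included by rescaling.

\emph{Removing the noise.} Each ratio defining $\hat a_i$ or $\hat b_i$ has the form $r=u/\sqrt{v^2+\theta^2}$. The recording errors change $u$ and $v$ by at most $2\varepsilon$, since $\|\Psi\|\le1$. The noisy ratio $\tilde r$ thus satisfies
\[
\tilde r\le(1+2\varepsilon/\theta)\,r+2\varepsilon/\theta,
\]
and the same holds with $r$ and $\tilde r$ exchanged. These bounds pass to maxima and norms, uniformly in $A$. It is therefore enough to prove (\ref{eq:up})--(\ref{eq:bconv}) below for clean data.

\emph{Upper limits.} We have $\hat a_i\le a(s_i)$ and $\hat b_i\le b(s_i)$. For a fixed $A$, almost surely,
\begin{equation}\label{eq:up}
\limsup\|\hat a(A)\|_q\le\|a(A)\|_q,\qquad\limsup\|\hat b(A)\|_q\le\|b(A)\|_q .
\end{equation}
For finite $q$ this is Birkhoff's theorem, and for $q=\infty$ it holds because the orbit avoids a given null set. Fix an orbit in $\Omega$ that equidistributes to $\mu$ and satisfies (\ref{eq:up}) for a countable dense family of matrices. We include in this family a minimizing sequence for $J_q$. Then
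\begin{equation}\label{eq:minup}
\limsup_N\ \min_A\hat J_q(A)\le J_q^* .
\end{equation}

\emph{Lower limits.} Let $A'_N\to A$ be any convergent sequence or subsequence. For an integer $l$ and $\vartheta>0$ put
\[
\psi_{l,\vartheta}(s,A)=\max_{j\le l}\frac{|g(s)-g(s_j)|}{\big(|A^{1/2}(\bar x(s)-\bar x(s_j))|^2+\vartheta^2\big)^{1/2}} .
\]
This function is jointly continuous, and $\hat a_i(A'_N)\ge\psi_{l,\vartheta}(s_i,A'_N)$ for large $N$. Equidistribution gives $\liminf\|\hat a(A'_N)\|_q\ge\|\psi_{l,\vartheta}(\cdot,A)\|_q$. The orbit is dense in $\Omega$, so $\psi_{l,\vartheta}$ increases to $a$ as $l\to\infty$ and $\vartheta\to0$. By monotone convergence,
\begin{equation}\label{eq:low}
\liminf\|\hat a(A'_N)\|_q\ge\|a(A)\|_q .
\end{equation}
The same argument applies to $b$. Moreover, $b^2$ and $\hat b^2$ are $\Lambda^2$-Lipschitz in $A$. Combining this with (\ref{eq:up}) on the dense family gives
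\begin{equation}\label{eq:bconv}
\|\hat b(A'_N)\|_q\to\|b(A)\|_q>0,
\end{equation}
where positivity follows from (H1).

\emph{Conclusion.} Take any subsequence along which $A_N\to A$. By (\ref{eq:minup})--(\ref{eq:bconv}),
\[
J_q^*\le J_q(A)\le\liminf\hat J_q(A_N)\le\limsup\hat J_q(A_N)\le J_q^* .
\]
Also $\rho_N\to\eta\|b(A)\|_q^2/\|b(I)\|_q^2>0$. Hence $B_N$ converges to a positive definite matrix, and eventually $B_N\succeq A$. The latter implies $a(B_N)\le a(A)$ pointwise. Finally,
\[
\|b(B_N)\|_q^2\le\|b(A_N)\|_q^2+\rho_N\|b(I)\|_q^2\to(1+\eta)\|b(A)\|_q^2 .
\]
Every subsequence of $A_N$ has a convergent subsequence, so Theorem~\ref{th:cons} follows.

\section{Compression}\label{ap:compress}

All constants in this appendix are absolute. For a bounded set $E\subset\R^m$ let $r=\sup_E|v|$ and $w(E)=\mathbb E\sup_E\langle\gamma,v\rangle$, with $\gamma$ a standard Gaussian vector. We use three standard facts \cite{Gordon,Vershynin}. First,
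\begin{equation}\label{eq:chevet}
\Pr\Big\{\sup_E|\Gamma v|>r+\frac{w(E)+rt}{\sqrt n}\Big\}\le e^{-t^2/2}.
\end{equation}
Second, if $E$ lies in the unit sphere,
\begin{equation}\label{eq:gordon}
\Pr\Big\{\inf_E|\Gamma v|<1-\frac{w(E)+1+t}{\sqrt n}\Big\}\le e^{-t^2/2}.
\end{equation}
Third, Dudley's inequality states that $w(E)\le C\int_0^{\operatorname{diam}E}\sqrt{\ln\mathcal N(E,\delta)}\,d\delta$, where $\mathcal N$ is the covering number.

Fix $s$ and let $S=S_{\Psi\bar x}(s)$. The map $v\mapsto\Psi v/|\Psi v|$ is $2\kappa$-Lipschitz on the unit sphere. Lemma~\ref{le:net} therefore gives $\delta$-nets of $S$ of size at most
\[
K(2\kappa/\delta)^{d+1}\le(e/\delta)^{2H}.
\]
Hence $w(S)\le C\sqrt H$. Let $\ell_-$ and $\ell_+$ be the infimum and the supremum of $|\Gamma v|$ on $S$. Integrating (\ref{eq:chevet}) and (\ref{eq:gordon}), and using $q\le H$, we find that $(1-\ell_-)_+$ and $(\ell_+-1)_+$ have $L^{2q}(\Pr)$ norms at most $C\sqrt{H/n}$.

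We also need a negative moment of $\ell_-$. Assume $n\ge8H$. For a point $v_0$ of a $\delta$-net let $E=\{v-v_0:v\in S,\ |v-v_0|\le\delta\}$. Dudley's inequality gives $w(E)\le C\delta\sqrt{H\ln(e/\delta)}$. Apply (\ref{eq:chevet}) with $t^2=2n\ln(1/\delta)$. Except with probability $\delta^n$,
\[
\sup_E|\Gamma v|\le C\delta\sqrt{\ln(e/\delta)}.
\]
The chi-square distribution gives $\Pr\{|\Gamma v_0|\le u\}\le(\sqrt e\,u)^n$. A union bound over the net yields
\[
\Pr\{\ell_-<\delta\}\le(e/\delta)^{n/4}\Big(C\delta\sqrt{\ln(e/\delta)}\Big)^n\le\delta^{n/2}
\]
for $\delta$ below an absolute constant $\delta_0<1$. Since $n/2\ge4q$, it follows that $\mathbb E\,\ell_-^{-2q}\le\delta_0^{-2q}+1$.

Put $X=(1-\ell_-)_+/\ell_-$ and $Y=(\ell_+-1)_+$. By the Cauchy--Schwarz inequality, $\mathbb EX^q$ and $\mathbb EY^q$ are at most $\zeta^q$ with $\zeta=C\sqrt{H/n}$, uniformly in $s$. The filter $\Gamma\Psi$ has amplification at most $a(1+X)$ and stretch at most $b(1+Y)$. By Fubini's theorem and Markov's inequality, each of the bounds
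\[
\|aX\|_q\le4\zeta\|a\|_q,\qquad\|bY\|_q\le4\zeta\|b\|_q
\]
fails with probability at most $4^{-q}\le1/16$. When both hold, the cost grows by a factor of at most $(1+4\zeta)^2$. This is at most $1+\eta$ if $C_0$ is large enough.

\section{Delays that suffice}\label{ap:upper}

We prove Theorem~\ref{th:takens}(a). Note that Lemma~\ref{le:net} did not use the invariance of $\Omega$. Let $\Pi$ be the finite set of periodic points in (H2). Consider the embedding
\[
Z(s)=\big(s,\ h(T^is),\ \phi_l(T^is)\big)_{i<n,\ l}.
\]
The delay map of $h_\alpha$ is $y_\alpha=L_\alpha Z$, where the matrix $L_\alpha$ is affine in $\alpha$. Thus $a(s)\le C/\ell_\alpha(s)$, with $\ell_\alpha(s)=\inf\{|L_\alpha v|:v\in S_Z(s)\}$. Recall that polynomials of degree at most $2n$ can take prescribed values at $2n$ points, or prescribed gradients at $n$ points.

\emph{Step 1: rank.} Let $s\notin\Pi$, so that the points $T^is$, $i<n$, are distinct. Let $v$ be a unit tangent vector of $Z(M)$ at $Z(s)$, or the direction of a secant from $s$ to some $s'\ne s$. We claim that the linear part of $\alpha\mapsto L_\alpha v$ has rank $n$.

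For a tangent vector this follows by prescribing gradients at the points $T^is$. For a secant, a linear dependence between the rows would give an identity of measures
\[
\sum_{i\in I}c_i\delta_{T^is}=\sum_{i\in I}c_i\delta_{T^is'},
\]
with $I\ne\emptyset$ and all $c_i\ne0$. The left side has $|I|$ atoms. Hence $T^is'=T^{\pi(i)}s$ for a permutation $\pi$ of $I$, which has no fixed point because $s'\ne s$. Taking $i=\min I$ and $i=\max I$ gives $s'=T^{k_1}s=T^{-k_2}s$ with $0<k_1,k_2<n$. Then $s\in\Pi$, a contradiction.

\emph{Step 2: away from $\Pi$.} Let $Q\subset M\setminus\Pi$ be compact. The vectors of Step 1 with $s\in Q$, together with their negatives, form a compact set $V_Q$. The $n$th singular value of the linear part is therefore bounded below on $V_Q$. For a fixed ball $\mathcal B$ of parameters, the set $\{\alpha\in\mathcal B:|L_\alpha v|\le\delta\}$ thus has volume at most $C\delta^n$, uniformly in $v\in V_Q$.

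Choose $d_*<\nu<n-q$. The norms $\|L_\alpha\|$ are bounded on $\mathcal B$. A union bound over a net from Lemma~\ref{le:net} gives, for every $s\in\Omega$,
\begin{equation}\label{eq:small}
\operatorname{vol}\Big\{\alpha\in\mathcal B:\inf_{v\in S_Z(s)\cap V_Q}|L_\alpha v|<\delta\Big\}\le C\delta^{\,n-\nu}.
\end{equation}
If $s\in Q$, then $S_Z(s)\subset V_Q$. Since $n-\nu>q$, we obtain $\int_{\mathcal B}\ell_\alpha(s)^{-q}d\alpha\le C$ on $Q\cap\Omega$. Now apply Fubini's theorem, and exhaust $M\setminus\Pi$ and the parameter space by countably many $Q$ and $\mathcal B$. For almost every $\alpha$, the function $a^q$ is $\mu$-integrable on every compact subset of $M\setminus\Pi$.

\emph{Step 3: near $\Pi$.} Let $\sigma\in\Pi\cap\Omega$. The directions from $\sigma$ to points of $Q$ belong to $V_Q$. Letting $\delta\to0$ in (\ref{eq:small}) with $s=\sigma$ shows that, for almost every $\alpha$, no point of $\Omega\setminus\Pi$ has the same image as $\sigma$. Almost every $h_\alpha$ also separates the finitely many points of $\Pi$.

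Next we show that $Dy_\alpha(\sigma)$ is injective for almost every $\alpha$. Its minors are polynomials in $\alpha$, so one such $\alpha$ suffices. Let $t$ be the period of $\sigma$ and $R=DT^t(\sigma)$. The rows of $Dy_\alpha(\sigma)$ are the covectors $\beta_rR^k$ with $0\le r<t$ and $r+kt<n$, where $\beta_r=D(h_\alpha\circ T^r)(\sigma)$. The $\beta_r$ that occur can be prescribed freely.

Since $R$ has distinct eigenvalues, it has a cyclic covector $\beta$. Let $n_r$ be the number of rows with index $r$, and choose $\beta_r=\beta R^{n_0+\dots+n_{r-1}}$. The rows become $\beta,\beta R,\dots,\beta R^{n-1}$. They have rank $d$, because $n>d_*\ge d-1$.

These two facts imply that $a$ is bounded near $\sigma$. Otherwise there would be pairs $s\to\sigma$, $s'\to\sigma'\in\Omega$ with $|\Delta y_\alpha|/|\Delta s|\to0$. If $\sigma'\ne\sigma$, this gives $y_\alpha(\sigma')=y_\alpha(\sigma)$. If $\sigma'=\sigma$, it gives a nonzero vector in the kernel of $Dy_\alpha(\sigma)$. Both were excluded. Together with Step 2, this proves (a).

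\section{Delays that are necessary}\label{ap:lower}

Let $\mu$ be full. By Proposition~\ref{pr:sigma}, the estimate
\begin{equation}\label{eq:tube}
\operatorname{vol}\{s:\dist(s,\Sigma)\le\delta\}\ge c\,\delta^{\,j}\qquad\text{for small }\delta
\end{equation}
implies $\mu\{a\ge\lambda\}\ge c\lambda^{-j}$ for large $\lambda$. Hence it implies $J_q=\infty$ for all $q\ge j$. Adding coordinates can only decrease $a$, so for the lower bounds it suffices to treat the largest $n$ allowed.

\emph{Proof of (b).} If $n>d+q$, apply (a) and note that $b$ is bounded. If $n>2d$, apply (a) with exponent $d$. Proposition~\ref{pr:sigma} then shows that $\Sigma$ is empty, so $J_q$ is finite for every $q$.

Conversely, let $n=d+j$, where $j$ is the integer part of $\min(q,d)$. By (H2) there are states $\sigma,\sigma'$ whose $2n$ iterates $T^i\sigma,T^i\sigma'$, $i<n$, are distinct. Choose $h$ vanishing at these points. Since $d\le n\le2d$, we can choose its differentials there so that $Dy(\sigma)$ and $Dy(\sigma')$ are injective and their images span $\R^n$. Two sheets of the reconstruction then cross transversally, and they continue to do so for all nearby observables. Thus $\Sigma$ contains a submanifold of dimension $2d-n=d-j$, and (\ref{eq:tube}) holds.

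\emph{Proof of (c).} Let $j=\lfloor q\rfloor<r$ and $n=d+j$. We combine Whitney's obstruction to embeddings \cite{MS} with an averaging argument. Consider the submanifolds $W=\mathbb{RP}^j\times\{\text{point}\}$, where $\mathbb{RP}^j$ is a projective subspace. We claim that each of them meets $\Sigma$.

Suppose that $W\cap\Sigma=\emptyset$. Then $y$ embeds a neighborhood of $W$, and the image of the rest of $M$ stays at a positive distance from $y(W)$. Let $E$ be the normal bundle of this embedding, restricted to $W$. It has rank $j$. Let $\omega$ generate $H^1(W;\mathbb Z_2)$. The total Stiefel--Whitney class of $TM|_W$ is
\[
(1+\omega)^{r+1}=(1+\omega^r)(1+\omega)=1+\omega,
\]
because $r$ is a power of two and $r>j$. Since $TM|_W\oplus E$ is trivial, the total class of $E$ is $1+\omega+\dots+\omega^j$. Its top class is nonzero, so a section of $E$ transversal to zero has an odd number of zeros.

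Displace $y(W)$ by a small multiple of this section. The result is a closed $j$-manifold that meets $y(M)$ transversally in an odd number of points, each with a single preimage. But the mod 2 intersection number of two closed manifolds of complementary dimensions mapped into $\R^n$ is zero, since a translation separates them. This proves the claim.

Give $M$ its standard product metric. By the claim, at least a fraction $c\delta^j$ of the volume of each $W$ lies within $\delta$ of $\Sigma$. The group $O(r+1)\times\mathbb T^{d-r}$ acts transitively on $M$ by isometries. Averaging the normalized volume of $W$ over this group therefore gives the normalized volume of $M$, and (\ref{eq:tube}) follows.

\end{document}
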